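\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.2cm]{geometry}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newcommand{\Li}{{\rm Li}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\begin{center}
{\Large\bf Neutrino-electron Scattering at the Two-loop Level in QED}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The cross section of neutrino-electron scattering is known through ${\cal O}(\alpha)$. In this paper, we calculate the ${\cal O}(\alpha^2)$ QED corrections to the visible-energy spectrum and to the total cross section, for neutrinos and antineutrinos of all flavors. The results hold in the Fermi theory at leading power for energies $m_e \ll E \ll m_\mu^2/(2m_e) \approx 11~{\rm GeV}$. They contain all logarithmic and constant terms from photons, electron-positron pairs, vacuum polarization and the anomalous axial triangle. For the triangle we derive the two-loop coefficient functions in closed form. At a neutrino energy of $1~{\rm GeV}$ and for fixed low-energy couplings, the new terms raise the cross sections by $(0.8\mbox{--}1.7)\times 10^{-4}$ in relative terms. The two-loop electroweak matching, which we do not calculate, can only shift two energy-independent couplings for each flavor.
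\end{abstract}

\section{Introduction}

Long-baseline oscillation experiments need a precise knowledge of the neutrino flux. Scattering on electrons is free of nuclear physics and is therefore used to normalize it~\cite{Marshall}. The same process tests the weak neutral current at small momentum transfer. Both applications rest on the theoretical cross section.

The leading-order (LO) cross section was obtained by 't~Hooft~\cite{tHooft}. At the next-to-leading order (NLO), the electron spectrum and the total cross section were given by Sarantakos, Sirlin and Marciano~\cite{SSM}, and the spectrum of the total electromagnetic energy was studied in Refs.~\cite{Bardin,Passera}. Huang and Zhou~\cite{HZ} have recently carried out the full one-loop calculation in the on-shell scheme of the Standard Model (SM). The most precise predictions are those of Tomalak and Hill~\cite{TH,HT}, who combined renormalization-group improved four-fermion couplings with one-loop matrix elements for a massive electron. Their dominant uncertainty of $0.2\%$--$0.4\%$ was hadronic, and it has since been reduced by an order of magnitude~\cite{Tomalak25}. In all these works the QED matrix elements stop at ${\cal O}(\alpha)$, and we know of no calculation at the next-to-next-to-leading order (NNLO).

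Here we supply the NNLO corrections. If only the total visible energy is measured, the process is deep-inelastic scattering (DIS) on an electron, whose parton distributions are calculable. We show that the spectrum is fixed by a few Mellin moments at $N=2$ and their derivatives, and we evaluate all of them.

The method and part of the input come from earlier work. Parton methods were applied to the leading QED logarithms in neutrino scattering in Ref.~\cite{DeRujula}, and to $e^+e^-$ annihilation in Refs.~\cite{KF,BNB}. The two-loop distributions in the electron were obtained in Refs.~\cite{BDN,ABDS} and confirmed in Refs.~\cite{Stahlhofen,SS} (see also Ref.~\cite{FS}). The splitting functions~\cite{CFP} and most of the coefficient functions~\cite{ZvN,LNRV,MR,MRV} can be taken from QCD.

One class of diagrams, in which the axial current is attached to a fermion triangle, cannot be obtained in this way. It cancels within each massless quark doublet, but it survives for the electron. Its analogues are known for $Z$ decay~\cite{KK} and the Drell-Yan process~\cite{HNM}, and so is its purely virtual part~\cite{Bern,GP}. We have not found the DIS result in the literature, and we derive it below.

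In Sec.~\ref{sec:strategy} we define the observable and reduce it to Mellin moments. The three classes of two-loop contributions are calculated in Sec.~\ref{sec:analytic}. Section~\ref{sec:results} contains the cross sections and their size at accelerator energies, and Sec.~\ref{sec:summary} is a summary.

\section{Strategy for Two-loop Calculations}
\label{sec:strategy}

\subsection{Kinematics and Cross Sections}

We work in QED with one charged fermion and the interaction
\begin{equation}
{\cal L} = -\sqrt{2}\,G_{\rm F}\,(\overline{\nu}\gamma_\mu P_{\rm L}\nu)\;\overline{e}\gamma^\mu(c_{\rm V}-c_{\rm A}\gamma_5)e \;.
\label{eq:L}
\end{equation}
At the tree level, $c_{\rm V}=-1/2+2\sin^2\theta_{\rm w}$ and $c_{\rm A}=-1/2$ for $\nu_{\mu,\tau}$, and both are larger by one for $\nu_e$. The final states $\nu e$, $\nu e\gamma$, $\nu e\gamma\gamma$ and $\nu e e^+e^-$ are summed over.

Let $p$ be the momentum of the electron at rest and $q$ the momentum transfer. The visible energy is $T=E_\nu-E'_\nu$. We define
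\begin{equation}
Q^2=-q^2,\quad x=\frac{Q^2}{2m_eT},\quad z=\frac{T}{E_\nu},\quad Y_\pm=1\pm(1-z)^2,\quad a=\frac{\alpha}{2\pi},
\end{equation}
with $\alpha$ in the Thomson limit. The neutrino current in Eq.~(\ref{eq:L}) is neutral, so the DIS formula holds to all orders in $\alpha$:
\begin{equation}
\frac{\dd^2\sigma}{\dd x\,\dd T}=\frac{G_{\rm F}^2m_e}{2\pi}\left[\Big(Y_+-\frac{m_exz}{E_\nu}\Big)F_2-z^2F_L\pm Y_-\,xF_3\right].
\label{eq:DIS}
\end{equation}
Here $F_L=F_2-2xF_1$, and the lower sign is for antineutrinos. The constraint $Q^2\leqslant4E_\nu E'_\nu$ allows the whole range $0<x\leqslant1$ when $T\leqslant 2E_\nu^2/(2E_\nu+m_e)$. The remaining interval of $T$ is shorter than $m_e/2$ and gives a power correction to the total cross section.

\subsection{Renormalization and Factorization}

We define $c_{\rm V}$ as the exact vector coupling of an on-shell electron at $q^2=0$. The axial current is renormalized in Larin's scheme~\cite{Larin}, and $c_{\rm A}$ is its coefficient at $\mu=m_e$. Up to powers of $Q^2/m_\mu^2$, all effects of heavier particles are contained in these two constants.

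Through ${\cal O}(a^2)$, the diagrams for forward current-electron scattering fall into three classes.
\begin{enumerate}
\item A weak current is attached through a single photon of momentum $q$. By charge conjugation this happens only for the vector current. It replaces $c_{\rm V}$ by $c_{\rm V}\rho(Q^2)$, where $\rho=\alpha(Q^2)/\alpha$ is the full vacuum-polarization factor.
\item Both currents lie on the same fermion line, open or closed. For $Q^2\gg m_e^2$, chirality conservation makes the vector and axial contributions equal. We call them ${\cal F}_i$.
\item One current lies on the open line, and the other on a loop joined to it by two photons. By Furry's theorem only the axial current contributes on the loop. We call these terms $a^2\tau_i$.
\end{enumerate}
Averaging over the electron helicity gives
\begin{align}
F_i/x&=c_{\rm V}^2\,\rho^2{\cal F}_i+c_{\rm A}^2\,({\cal F}_i+a^2\tau_i)\qquad(i=2,L)\;,\nonumber\\
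F_3&=2c_{\rm V}c_{\rm A}\,(\rho\,{\cal F}_3+a^2\tau_3/2)\;.
\label{eq:classes}
\end{align}

We use the standard collinear factorization, which is discussed for QED in Refs.~\cite{BDN,Stahlhofen}. It states that, up to powers of $m_e^2/Q^2$, each ${\cal F}_i$ is a convolution of massless $\overline{\rm MS}$ coefficient functions with the parton distributions of the electron. At each order, Eq.~(\ref{eq:classes}) is then a polynomial in $\ell=\ln(Q^2/m_e^2)$. At fixed $T$ we have
\begin{equation}
\ell=L+\ln x\;,\qquad L\equiv\ln(2T/m_e)\;.
\end{equation}
With $g(N)=\int_0^1\dd x\,x^{N-1}g(x)$, a term $\ell^ng(x)$ therefore contributes
\begin{equation}
\langle\ell^ng\rangle\equiv\int_0^1\dd x\,x\,(L+\ln x)^n g(x)=\left(L+\partial_N\right)^ng(N)\Big|_{N=2}
\label{eq:rule}
\end{equation}
to the spectrum. Factorization does not apply for $x\lesssim m_e/T$. However, $F_2$, $F_L$ and $xF_3$ grow at most logarithmically there, so this region only gives terms of order $m_e/T$ times logarithms. At leading power we obtain
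\begin{equation}
\frac{\dd\sigma}{\dd T}=\frac{G_{\rm F}^2m_e}{2\pi}\Big[c_{\rm V}^2\big(Y_+M_2^{\rm V}-z^2M_L^{\rm V}\big)+c_{\rm A}^2\big(Y_+M_2^{\rm A}-z^2M_L^{\rm A}\big)\pm2c_{\rm V}c_{\rm A}Y_-M_3\Big],
\label{eq:master}
\end{equation}
\begin{equation}
M_i^{\rm V}=\langle\rho^2{\cal F}_i\rangle\;,\qquad M_i^{\rm A}=\langle{\cal F}_i+a^2\tau_i\rangle\;,\qquad M_3=\langle\rho{\cal F}_3+a^2\tau_3/2\rangle\;.
\label{eq:M}
\end{equation}

\section{Analytical Results}
\label{sec:analytic}

Throughout this section we write $\lambda=\ln x$, $\bar\lambda=\ln(1-x)$, $\zeta_n=\zeta(n)$ and
\begin{equation}
H(x)=\lambda\ln(1+x)+\Li_2(-x)\;,\quad \hat H=H+\tfrac12\zeta_2\;,\quad \Theta=2\hat H-\Li_2(1-x)\;.
\end{equation}

\subsection{Photonic and Pair Contributions}

\subsubsection{Evolution and Coefficient Functions}

Let $p(x)=(1+x^2)/(1-x)$. In an expansion in $a$, the one-loop splitting functions $P,G,K$, the electron and photon distributions $d,d_\gamma$ at $\mu=m_e$, and the coefficient functions are
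\begin{gather}
P=[p(x)]_+\;,\qquad G=\frac{1+(1-x)^2}{x}\;,\qquad K=2[x^2+(1-x)^2]\;,\nonumber\\
d=-[p(x)(2\bar\lambda+1)]_+\;,\qquad d_\gamma=-G\,(2\lambda+1)\;,\nonumber\\
C_2=\Big[\frac{2\bar\lambda-3/2}{1-x}\Big]_+-(1+x)\bar\lambda-p(x)\lambda+3+2x-\big(\tfrac92+2\zeta_2\big)\delta(1-x)\;,\nonumber\\
C_3=C_2-1-x\;,\qquad C_L=2x\;,\nonumber\\
C_{2\gamma}=K(\bar\lambda-\lambda)-2+16x(1-x)\;,\qquad C_{L\gamma}=8x(1-x)\;.
\end{gather}
The QED limits of the two-loop splitting functions~\cite{CFP} are, for $x<1$,
\begin{align}
P_{ee}&=-\big(2\lambda\bar\lambda+\tfrac{13}{6}\lambda+\tfrac{10}{9}\big)p(x)-\tfrac12(3+7x)\lambda-\tfrac12(1+x)\lambda^2-\tfrac{19}{3}(1-x)\;,\nonumber\\
P_{\bar ee}&=p(-x)(\lambda^2-4\hat H)+2(1+x)\lambda+4(1-x)\;,\\
P_{\rm S}&=\tfrac{40}{9x}-4+12x-\tfrac{112}{9}x^2+\big(2+10x+\tfrac{16}{3}x^2\big)\lambda-2(1+x)\lambda^2\;.\nonumber
\end{align}
The $\delta(1-x)$ term of $P_{ee}$ is fixed by $\int_0^1\dd x\,(P_{ee}-P_{\bar ee})=0$. Direct integration gives the moments in Table~\ref{tab:moments}.

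\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cccc}
\hline\hline
$g$ & $g(2)$ & $\partial_Ng(2)$ & $\partial_N^2g(2)$\\ \hline
$P$ & $-\frac43$ & $\frac{85}{36}-2\zeta_2$ & $4\zeta_3-\frac{467}{108}$\\
$G$ & $\frac43$ & $-\frac{29}{18}$ & $\frac{193}{54}$\\
$K$ & $\frac23$ & $-\frac{11}{36}$ & $\frac{71}{216}$\\
$d$ & $-\frac{17}{9}$ & $\frac{967}{108}-\frac{11}{3}\zeta_2-4\zeta_3$ &\\
$d_\gamma$ & $\frac{17}{9}$ & $-\frac{299}{54}$ &\\
$C_2$ & $\frac16$ & $-\frac{137}{36}+\frac{13}{3}\zeta_2-2\zeta_3$ &\\
$C_3$ & $-\frac23$ & $-\frac{31}{9}+\frac{13}{3}\zeta_2-2\zeta_3$ &\\
$C_L$ & $\frac23$ & $-\frac29$ &\\
$C_{2\gamma}$ & $-\frac12$ & $\frac{17}{24}-\frac23\zeta_2$ &\\
$C_{L\gamma}$ & $\frac23$ & $-\frac{7}{18}$ &\\
$P_{ee}$ & $\frac{983}{108}-\frac{17}{3}\zeta_2+2\zeta_3$ & $-\frac{10135}{432}+\frac{35}{3}\zeta_2+\frac83\zeta_3+2\zeta_4$ &\\
$P_{\bar ee}$ & $-\frac{743}{108}+\frac{17}{3}\zeta_2-2\zeta_3$ & $\frac{467}{24}-\frac{85}{18}\zeta_2-17\zeta_3+8\zeta_4$ &\\
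$P_{\rm S}$ & $\frac{20}{27}$ & $-\frac{61}{36}$ &\\
\hline\hline
\end{tabular}
\caption{The integrals $\partial_N^ng(2)=\int_0^1\dd x\,x\lambda^ng(x)$ needed at NNLO.}
\label{tab:moments}
\end{table}

We evolve the distributions from $\mu=m_e$ to $\mu=Q$ and use $a(Q)=a(1+2a\ell/3)$. In Mellin space this yields
\begin{align}
{\cal F}_2={}&1+a(P\ell+d+C_2)+a^2\Big\{\tfrac12\big(P^2+\tfrac23P+KG\big)\ell^2\nonumber\\
&+\big[P_{ee}+P_{\bar ee}+P_{\rm S}+P(d+C_2)+\tfrac23C_2+Kd_\gamma+GC_{2\gamma}\big]\ell\nonumber\\
&+d_++C_2d+C_{2\gamma}d_\gamma+C_2^{(2)}\Big\}\;,\nonumber\\
{\cal F}_3={}&1+a(P\ell+d+C_3)+a^2\Big\{\tfrac12\big(P^2+\tfrac23P\big)\ell^2\nonumber\\
&+\big[P_{ee}-P_{\bar ee}+P(d+C_3)+\tfrac23C_3\big]\ell+d_-+C_3d+C_3^{(2)}\Big\}\;,\nonumber\\
{\cal F}_L={}&aC_L+a^2\Big\{\big[(P+\tfrac23)C_L+GC_{L\gamma}\big]\ell+C_Ld+C_{L\gamma}d_\gamma+C_L^{(2)}\Big\}\;.
\label{eq:F}
\end{align}
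Here $d_\pm=f_e^{(2)}\pm f_{\bar e}^{(2)}$, where $f_j^{(2)}$ is the two-loop distribution of the parton $j$ at $\mu=m_e$.

The two-loop coefficient functions are needed only at $N=2$. In QCD, omitting the terms with $C_A$, the coefficients of $(\alpha_{\rm s}/4\pi)^2$ are~\cite{LNRV,MR,MRV}
\begin{align}
4C_2^{(2)}&=C_F^2\big(\tfrac{96}{5}\zeta_3-\tfrac{4189}{810}\big)-C_Fn_f\big(4+\tfrac{133}{81}\big)\;,\nonumber\\
4C_L^{(2)}&=C_F^2\big(\tfrac{64}{5}\zeta_3-\tfrac{1906}{135}\big)-C_Fn_f\big(\tfrac{92}{27}+\tfrac{80}{27}\big)\;,\nonumber\\
4C_3^{(2)}&=C_F^2\big(\tfrac{1016}{81}-\delta_3\big)-\tfrac{2}{27}C_Fn_f\;.
\label{eq:C2}
\end{align}
The terms $133/81$ and $80/27$ are the pure-singlet parts. QED corresponds to $C_F=1$ and $n_f=2$, since $T_Fn_f=1$.

The constant $\delta_3$ appears because our $F_3$ involves $f_e-f_{\bar e}$ and is continued from odd $N$, whereas Ref.~\cite{MR} gives the even-$N$ function. The even-odd difference at $N=2$ is $C_F(C_F-C_A/2)\delta_3$, which equals $-0.1135841071$ in QCD~\cite{MRV}. Hence $\delta_3=0.51112848$.

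\subsubsection{Two-loop Momentum Fractions}

The distributions $f_\gamma^{(2)}$ and $f_{\bar e}^{(2)}$ of Refs.~\cite{BDN,ABDS,Stahlhofen,SS} can be arranged as $f_\gamma^{(2)}=\sum_n\Gamma_n$ and $f_{\bar e}^{(2)}=\sum_n\Pi_n$. For the photon,
\begin{align}
\Gamma_1={}&(2-x)\big[\tfrac1{12}\lambda^3-2\Li_3(x)-\lambda\Li_2(x)+2\zeta_2\lambda\big]\;,\nonumber\\
\Gamma_2={}&G\big[4\zeta_2\bar\lambda-\tfrac16\bar\lambda^3-4\bar\lambda\Li_2(x)-8S_{1,2}(x)+16\Li_3(x-1)-8\bar\lambda\Li_2(x-1)\big]\nonumber\\
&+2(12-10x+5x^2)\zeta_3/x\;,\nonumber\\
\Gamma_3={}&\big[8(2-x)^3H(1-x)+(32-48x+24x^2-3x^3)\zeta_2\big]/(3x^2)\;,\nonumber\\
\Gamma_4={}&\tfrac1{24}(12+23x)\lambda^2-(96-190x+118x^2-41x^3)\bar\lambda^2/(12x^2)\;,\nonumber\\
\Gamma_5={}&-\big[(32-48x+12x^2+7x^3)\lambda\bar\lambda+(32-48x+36x^2-13x^3)\Li_2(x)\big]/(6x^2)\;,\nonumber\\
\Gamma_6={}&(256-640x-400x^2+1320x^3-1440x^4+819x^5)\bar\lambda/(90x^4)\nonumber\\
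&-\frac{320-335x+231x^2}{60x}\lambda+\frac{1536-3072x+1312x^2-316x^3-2005x^4}{540x^3}\;,
\end{align}
where $S_{1,2}$ is the Nielsen polylogarithm. For the positron,
\begin{align}
\Pi_1&=\frac{(1+x^2)\Omega_1+x\,\Omega_2}{1+x}\;,\nonumber\\
\Pi_2&=-\frac{4(1+3x+x^2-12x^3-21x^4-7x^5-x^6)}{3x(1+x)^3}\Li_2(1-x)\;,\nonumber\\
\Pi_3&=\frac{8+38x-20x^2-34x^3-8x^4}{3x(1+x)}\hat H\;,\nonumber\\
\Pi_4&=\frac{3+84x+290x^2+348x^3+99x^4+8x^5}{12(1+x)^3}\lambda^2\;,\nonumber\\
\Pi_5&=-\frac{69+153x+427x^2+335x^3+40x^4}{18(1+x)^2}\lambda-\frac{(1-x)(56+263x+200x^2)}{27x}\;.
\end{align}
The weight-three functions $\Omega_{1,2}$ vanish at $x=1$ and satisfy
\begin{equation}
\Omega_1'=\frac{12\hat H+\lambda^2}{1+x}+\frac{2\Theta}{x}\;,\qquad \Omega_2'=\frac{8\Theta-\lambda^2}{x}\;.
\end{equation}
Each of the eleven terms is integrable with the weight $x$. Partial fractions and integration by parts give
\begin{align}
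\langle\Gamma_1\rangle&=-\tfrac43\zeta_3+\tfrac79\zeta_2-\tfrac{2279}{1296}\;,&
\langle\Gamma_2\rangle&=\tfrac43\zeta_3+\tfrac{80}{9}\zeta_2-\tfrac{1001}{81}\;,\nonumber\\
\langle\Gamma_3\rangle&=\tfrac{104}{3}\zeta_3-32\zeta_2\ln2+\tfrac{65}{9}\zeta_2-\tfrac{1250}{81}\;,&
\langle\Gamma_4\rangle&=-16\zeta_3+\tfrac{4327}{216}\;,\nonumber\\
\langle\Gamma_5\rangle&=-\tfrac{32}{3}\zeta_3-\tfrac89\zeta_2+\tfrac{169}{24}\;,&
\langle\Gamma_6\rangle&=\tfrac{40}{9}\zeta_2+\tfrac{2611}{1296}\;,
\end{align}
and
\begin{align}
\langle\Pi_1\rangle&=\tfrac72\zeta_4+\tfrac{17}{2}\zeta_3+\tfrac{227}{18}\zeta_2-\tfrac{22399}{648}\;,\nonumber\\
\langle\Pi_2\rangle&=-\tfrac{136}{3}\zeta_3+68\zeta_2\ln2-\tfrac{218}{9}\zeta_2-\tfrac43\ln2+\tfrac{22601}{1296}\;,\nonumber\\
\langle\Pi_3\rangle&=-\zeta_3-\tfrac{67}{18}\zeta_2+\tfrac{5159}{648}\;,\nonumber\\
\langle\Pi_4\rangle&=54\zeta_3-18\zeta_2+4\ln2-\tfrac{4045}{108}\;,\nonumber\\
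\langle\Pi_5\rangle&=-\tfrac83\zeta_2-\tfrac83\ln2+\tfrac{1021}{216}\;.
\end{align}
Momentum conservation implies $d_+(2)=-\sum_n\langle\Gamma_n\rangle$, and $d_-(2)=d_+(2)-2\sum_n\langle\Pi_n\rangle$. Thus
\begin{align}
d_+(2)&=32\zeta_2\ln2-8\zeta_3-\tfrac{184}{9}\zeta_2+\tfrac{149}{324}\approx-6.3005\;,\nonumber\\
d_-(2)&=-7\zeta_4-104\zeta_2\ln2-\tfrac{121}{3}\zeta_3+\tfrac{464}{9}\zeta_2+\tfrac{18197}{216}\approx-5.5872\;.
\label{eq:dpm}
\end{align}
The electron distribution $f_e^{(2)}$ has not been used, so it provides a check. Integrating the expression in Ref.~\cite{SS} in the same way, we find
\begin{equation}
\langle f_e^{(2)}\rangle=-\tfrac72\zeta_4-36\zeta_2\ln2-\tfrac{145}{6}\zeta_3+\tfrac{140}{9}\zeta_2+\tfrac{54889}{1296}\;,
\end{equation}
which is exactly $[d_+(2)+d_-(2)]/2$.

We now apply Eq.~(\ref{eq:rule}) to Eq.~(\ref{eq:F}), using the Leibniz rule, Table~\ref{tab:moments} and Eqs.~(\ref{eq:C2}) and (\ref{eq:dpm}):
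\begin{align}
\langle{\cal F}_2\rangle={}&1+a\big(-\tfrac43L+\tfrac{23}{36}-2\zeta_2\big)+a^2\Big[\tfrac89L^2+\big(4\zeta_2-\tfrac{13}{54}\big)L\nonumber\\
&+20\zeta_4-\tfrac{223}{15}\zeta_3+32\zeta_2\ln2-\tfrac{331}{18}\zeta_2-\tfrac{2663}{180}\Big]\;,\nonumber\\
\langle{\cal F}_3\rangle={}&1+a\big(-\tfrac43L-\tfrac{7}{36}-2\zeta_2\big)+a^2\Big[\tfrac49L^2+\big(4\zeta_3-\tfrac{22}{3}\zeta_2+\tfrac{128}{9}\big)L\nonumber\\
&-3\zeta_4-18\zeta_3-104\zeta_2\ln2+\tfrac{1181}{18}\zeta_2+\tfrac{2155}{54}-\tfrac14\delta_3\Big]\;,\nonumber\\
\langle{\cal F}_L\rangle={}&\tfrac23a+a^2\Big[\tfrac49L+\tfrac{16}{5}\zeta_3-\tfrac43\zeta_2-\tfrac{889}{135}\Big]\;.
\label{eq:Fres}
\end{align}

\subsection{Self-energy Contributions}

For $Q^2\gg m_e^2$, the on-shell vacuum polarization~\cite{KS} gives $\rho=1/(1-a\Delta_1-a^2\Delta_2)$, with
\begin{equation}
\Delta_1=\tfrac23\ell-\tfrac{10}{9}\;,\qquad\Delta_2=\ell+4\zeta_3-\tfrac56\;.
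\end{equation}
The LO term has $x=1$ and hence $\ell=L$. Therefore
\begin{equation}
\langle\rho^n{\cal F}_i\rangle=\langle{\cal F}_i\rangle+na^2\,\Xi_i+\Big\{na\Delta_1+na^2\big[\Delta_2+\tfrac12(n+1)\Delta_1^2\big]\Big\}_{\ell=L}\;,
\label{eq:rho}
\end{equation}
where the braces are absent for $i=L$. The term $\Xi_i$ is the average of $\Delta_1$ times the one-loop part of ${\cal F}_i$. From Table~\ref{tab:moments},
\begin{gather}
\Xi_2=-\tfrac89L^2+\big(\tfrac{94}{27}-\tfrac83\zeta_2\big)L-\tfrac43\zeta_3+\tfrac83\zeta_2-\tfrac{13}{81}\;,\nonumber\\
\Xi_3=\Xi_2-\tfrac59L+\tfrac76\;,\qquad\Xi_L=\tfrac49L-\tfrac89\;.
\end{gather}

\subsection{Triangle Diagrams}

The third class starts at ${\cal O}(a^2)$, so it is given by its massless coefficient functions. Its one-particle cut is the pure-singlet axial form factor. In Larin's scheme this is $(\alpha_{\rm s}/4\pi)^2C_F[6\ln(Q^2/\mu^2)-18+2\pi^2/3]$ per quark flavor~\cite{Bern,GP}. In QED at $\mu=m_e$ it becomes $a^2F_\triangle$, with
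\begin{equation}
F_\triangle=3\ell-9+2\zeta_2\;.
\label{eq:FF}
\end{equation}
We write $\tau_2=\tau_1+\tau_L$ and
\begin{equation}
\tau_{1,3}=2F_\triangle\,\delta(1-x)+8h_{1,3}(x)\;,\qquad\tau_L=8h_L(x)\;.
\label{eq:tau}
\end{equation}
The functions $h_i$ come from the $e\gamma$ and $ee^+e^-$ cuts. Both cuts are finite, and we calculate them in four dimensions.

\subsubsection{Cuts of the Forward Amplitude}

Represent a vector by a $2\times2$ matrix $V$, with $V^2=\det V$ and $V\cdot V'={\rm tr}(V\bar V')/2$, where the bar denotes the adjugate. Define the totally antisymmetric products
\begin{equation}
[V_1,V_2,V_3]=\tfrac12(V_1\bar V_2V_3-V_3\bar V_2V_1)\;,\qquad\{V_1,V_2,V_3,V_4\}=[V_1,V_2,V_3]\cdot V_4\;.
\end{equation}
The current, with polarization $\epsilon$, turns into photons of momenta $k$ and $l=q-k$. Terms proportional to $\epsilon\cdot q$, $\epsilon_k\cdot k$ or $\epsilon_l\cdot l$ drop out by current conservation. The rest of the triangle vertex is~\cite{Rosenberg,HKY}
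\begin{gather}
{\cal V}=\kappa\Big(l^2\frac{\partial{\cal G}}{\partial l^2}\{\epsilon,\epsilon_k,\epsilon_l,k\}+k^2\frac{\partial{\cal G}}{\partial k^2}\{\epsilon,\epsilon_l,\epsilon_k,l\}\Big)\;,\nonumber\\
{\cal G}=\int\dd^3\omega\,\delta\Big(1-\sum_i\omega_i\Big)\ln\big(-\omega_1\omega_2k^2-\omega_1\omega_3l^2-\omega_2\omega_3q^2-{\rm i}0\big)\;.
\end{gather}
We absorb in $\kappa$ the couplings and phases of the two photon lines, so that $|\kappa|=e^4/\pi^2=64\pi^2a^2$.

To fix the sign, take $k=-l\to\infty$, where ${\cal V}\to\kappa\{\epsilon,\epsilon_k,\epsilon_l,k\}/2$. Attaching both photons to the electron line then multiplies the LO vertex by
\begin{equation}
\frac{3{\rm i}\kappa}{4}\int\frac{\dd^4k}{(2\pi)^4k^4}\;\to\;\frac{3\kappa}{64\pi^2}\ln\frac{Q^2}{\mu^2}\;.
\end{equation}
The logarithm in Eq.~(\ref{eq:FF}) is reproduced for $\kappa=+64\pi^2a^2$.

In the real-emission cuts, the incoming electron absorbs $l$ and goes on shell with $p'=p+l$. The other photon leg is cut at $k^2=M^2\geqslant0$ and interferes with the tree-level Compton amplitude. Set $Q^2=1$ and
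\begin{gather}
\xi=1/x\;,\quad t=-l^2\;,\quad\eta=1+t+M^2\;,\quad\beta=xt\;,\quad\gamma=\xi+\beta-\eta\;,\nonumber\\
W^2=(p+q)^2=\xi-1\;,\qquad U=-(p'-q)^2=1+\xi-\eta\;.
\end{gather}
The phase space is $0\leqslant\beta\leqslant1$, $M^2\geqslant0$, $\gamma\geqslant0$. We denote $\int\dd t\,\dd M^2$ over this region by $\iint$.

Choose $q={\rm diag}(-1,1)$, $p=uu^{\rm T}$ and $p'=u'u'^{\rm T}$, with $u=(\sqrt\xi,0)^{\rm T}$ and $u'=(\sqrt\gamma,\sqrt\beta)^{\rm T}$. The electron current is $J=2uu'^{\rm T}$, and the polarizations are
\begin{equation}
\epsilon_+=\begin{pmatrix}0&0\\ \sqrt2&0\end{pmatrix},\qquad\epsilon_-=\epsilon_+^{\rm T}\;,\qquad\epsilon_0={\bf 1}\;.
\end{equation}
Only $\epsilon_+$ contributes at LO. The index of the photon $k$ is carried by the vectors $X_l=[\epsilon_j,J,l]$ and $X_k=X_q-X_l$, where $X_q=[\epsilon_j,J,q]$. Their contraction with the Compton amplitude is $(2/x){\cal T}_j$, where
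\begin{equation}
{\cal T}_j(X)=\frac x2\,u^{\rm T}\Big[\frac{\bar\epsilon_j^{\rm T}(p+q)\bar X}{W^2}-\frac{\bar X(p'-q)\bar\epsilon_j^{\rm T}}{U}\Big]u'\;.
\end{equation}
Multiplying out the matrices, we find
\begin{align}
{\cal T}_+(X_q)&=\frac{\beta-\gamma}{W^2}-\frac{\beta(1+\gamma)}{U}\;,&{\cal T}_+(X_l)&=\frac{\beta(\xi-\gamma)}{W^2}-\frac{\beta^2(1+\gamma)}{U}\;,\nonumber\\
{\cal T}_-(X_q)&=\frac{\gamma(1-\beta)}{U}\;,&{\cal T}_-(X_l)&=\frac{\beta\gamma(1-\beta)}{U}\;,\nonumber\\
{\cal T}_0(X_q)&=\frac{2\beta(1-\beta)}{U}\;,&{\cal T}_0(X_l)&=\frac{\beta(1-\beta)(2\beta+\xi)}{U}-\beta^2\;.
\label{eq:traces}
\end{align}

Next we need the discontinuity of ${\cal V}/(k^2l^2)$ in $k^2$. We have ${\rm Im}\,{\cal G}=-\pi{\cal A}$, where ${\cal A}$ is the area in which the argument of the logarithm is negative. With $\omega_1=ry/(1+y)$ and $\omega_2=r/(1+y)$, this region is $r>r_0=(1+y)(1+ty)/D$, where $D=1+\eta y+ty^2$. Hence ${\cal A}=\frac12\int_0^\infty\dd y\,(1-r_0^2)/(1+y)^2$.

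Let $I_n=\int_0^\infty\dd y\,y^n/D^3$. The substitution $y\to1/(ty)$ shows that $tI_3=I_1$, so
\begin{equation}
\frac{\partial{\cal A}}{\partial M^2}=(1+t)I_1+2tI_2\;,\qquad-\frac{1}{M^2}\frac{\partial{\cal A}}{\partial t}\Big|_{M^2}=I_1+I_2\;.
\end{equation}
At the real-photon pole, $\partial{\cal G}/\partial l^2=-\varphi(t)/2$ with $\varphi(t)=(t-1-\ln t)/(t-1)^2$. The sum of the two cuts is thus
\begin{equation}
h_j=\iint\Big\{\big[I_1+I_2-\tfrac12\varphi(t)\delta(M^2)\big]{\cal T}_j(X_k)+\big[(1+t)I_1+2tI_2\big]\frac{{\cal T}_j(X_l)}{t}\Big\}\;,
\label{eq:hj}
\end{equation}
with $h_1=h_++h_-$, $h_3=h_+-h_-$ and $h_L=2h_0$.

The normalization in Eq.~(\ref{eq:tau}) follows from the two-body phase space $x\,\dd t/(8\pi)$, the factor of two for the interference, and the LO cut $4\pi\delta(1-x)$. They combine to $2\cdot\frac{x}{8\pi}\cdot\frac2x\cdot\frac{\kappa}{4\pi}=8a^2$.

\subsubsection{Phase-space Integration}

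Define
\begin{equation}
R=(1+x)I_1+(1+\beta)I_2-\tfrac12(1-\beta)\varphi(t)\delta(M^2)\;,\qquad R'=I_1+tI_2\;.
\end{equation}
Since $\gamma=U+\beta-1$, Eqs.~(\ref{eq:traces}) and (\ref{eq:hj}) become
\begin{align}
h_+&=h_W-\iint R\Big(\beta+\frac{\beta^2}{U}\Big)\;,\qquad h_-=\iint R\Big(1-\beta-\frac{(1-\beta)^2}{U}\Big)\;,\nonumber\\
h_0&=\iint\Big\{\beta(1-\beta)\Big[\frac{2R}{U}+\tfrac12\varphi(t)\delta(M^2)\Big]+R'\Big(\frac{1-\beta}{U}-x\beta\Big)\Big\}\;,\nonumber\\
h_W&=\iint\Big\{\frac{\beta(I_1+I_2)+R'-\gamma R}{W^2}+\tfrac12\beta\varphi(t)\delta(M^2)\Big\}\;.
\label{eq:hpm}
\end{align}
We introduce $\{\Phi,\Phi_0,\Phi_1\}=\int_0^\infty\dd y\,\{1/D,\,1/D^2,\,y/D^2\}$. As functions of $\eta$ and $t$, they satisfy
\begin{gather}
-2I_1=\partial_\eta\Phi_0=t\partial_t\Phi_1\;,\qquad-2I_2=\partial_\eta\Phi_1=\partial_t\Phi_0\;,\nonumber\\
\Phi_0=\tfrac12\partial_\eta(\eta\Phi)=-t\partial_t\Phi\;,\qquad\Phi_1=-\partial_\eta\Phi=\tfrac12\partial_t(\eta\Phi+\ln t)\;,\label{eq:der}\\
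\eta\Phi_0+2t\Phi_1=1\;,\qquad2\Phi_0+\eta\Phi_1=\Phi\;.\label{eq:alg}
\end{gather}
On the boundary $M^2=0$ one has $D=(1+y)(1+ty)$, and on $\gamma=0$ one has $D=(1+\xi y)(1+\beta y)$. There $\Phi$ equals $f(t)$ and $xf(x\beta)$, respectively, where $f(w)=\ln w/(w-1)$. The boundary terms are expressed through the elementary integrals
\begin{gather}
\{\varphi_n,u_n,v_n\}=\int_0^1\dd\beta\,\beta^n\{\varphi(x\beta),f(x\beta),f(\beta/x)\}\;,\qquad e_n=v_n-xu_n\;,\nonumber\\
E_n=\int_0^1\dd\beta\,\beta^n\,\frac{f(\beta/x)-xf(x\beta)}{1-\beta}-x\lambda f(x)\;.
\end{gather}
The last term of $E_n$ arises from cutting off both boundaries at the same small value of $U$. Partial fractions give $E_0=3x\lambda^2/[2(1-x)]$, and clearly $E_{n+1}=E_n-e_n$.

The terms without $1/U$ are integrated first over $\eta$ by means of Eq.~(\ref{eq:der}):
\begin{equation}
\iint\beta^nR=-\tfrac x2(\varphi_n-\varphi_{n+1})\;,\qquad\iint\frac{\gamma R}{W^2}=-\tfrac14\;,\qquad h_W=\tfrac34-\tfrac x2\varphi_1\;.
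\end{equation}
The terms with $1/U$ are integrated first over $t$ at fixed $\eta$. Let $A_n=\iint\beta^n\Phi_1/U$ and $B_n=\iint\beta^n\Phi_0/U$. The last relation in Eq.~(\ref{eq:der}) gives $A_0=E_0+\Theta$. Inserting $\eta=1+\xi-U$ into Eq.~(\ref{eq:alg}) gives
\begin{align}
(1+x)B_n+2A_{n+1}&=u_n-v_n\;,\nonumber\\
(2n+1)xB_n+(n+1)(1+x)A_n&=E_n+ne_n\;,
\end{align}
which determine $B_0,A_1,B_1,A_2,B_2$ in turn. Integration by parts in $t$ then yields
\begin{align}
\iint\frac{\beta^nR}{U}&=-\frac x2\varphi_n-\frac{x\lambda}{1+x}\delta_{n0}+\frac n2(e_n+xB_{n-1}-xB_n)\;,\nonumber\\
h_L&=4\iint\frac{\beta(1-\beta)R}{U}+x(\varphi_1-\varphi_2)+A_0+B_0-2A_1-2B_1\;.
\end{align}
When these are inserted into Eq.~(\ref{eq:hpm}), all terms with $\Li_2(1-x)$ cancel. We obtain
\begin{align}
h_1&=\frac34+\frac{x\lambda}{1+x}+2Z\;,\nonumber\\
h_3&=\frac34-\frac{x\lambda}{1+x}-\frac{2(1+x^3)}{3x}H+\frac{x^2}{3}(\lambda^2-2\zeta_2)+\frac23\big[(1+x)\lambda-1+x\big]\;,\nonumber\\
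h_L&=4Z+\frac{2(2-x^3)}{3x^2}H+\frac x3(\lambda^2-2\zeta_2)+\frac{2(x-2)}{3x}\lambda+\frac{4}{3x}+\frac16\;,
\label{eq:h}
\end{align}
where
\begin{equation}
Z=-\frac{1+x^5}{5x^2}H+\frac{x^3}{10}(\lambda^2-2\zeta_2)+\Big(\frac{1+x^3}{5x}-\frac{1+x}{10}\Big)\lambda-\frac{1-x^3}{5x}+\frac{1-x}{20}\;.
\end{equation}

To take moments, let $g_n=\int_0^1\dd x\,x^n\lambda/(1+x)$, so that $g_0=-\zeta_2/2$ and $g_n=-g_{n-1}-1/n^2$. Then $\int_0^1\dd x\,x^{n-1}H=(g_0-g_n)/n$ and $\int_0^1\dd x\,H/x=-3\zeta_3/2$. We find $\langle Z\rangle=\frac{3}{10}\zeta_3-\frac{7}{20}$ and
\begin{equation}
\langle h_1\rangle=\tfrac{17}{40}+\tfrac35\zeta_3-\tfrac12\zeta_2\;,\qquad\langle h_L\rangle=\tfrac{61}{60}-\tfrac45\zeta_3\;,\qquad\langle h_3\rangle=\zeta_2-\tfrac54\;.
\end{equation}
Adding the virtual part, we arrive at
\begin{equation}
\langle\tau_2\rangle=6L-\tfrac{97}{15}-\tfrac85\zeta_3\;,\quad\langle\tau_L\rangle=\tfrac{122}{15}-\tfrac{32}{5}\zeta_3\;,\quad\langle\tau_3\rangle=6L-28+12\zeta_2\;.
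\label{eq:taures}
\end{equation}

Equation~(\ref{eq:h}) passes two checks. First, all inverse powers of $x$ cancel as $x\to0$. Second, the even moments of $\tau_{1,L}$ and the odd moments of $\tau_3$ are two-loop massless propagator integrals, which cannot contain $\zeta_2$. Indeed, these moments of $h_L$ have no $\zeta_2$, while those of $8h_{1,3}$ contain $-4\zeta_2$ for every such $N$. This cancels the $+4\zeta_2$ in $2F_\triangle$, a term that was not used in deriving $h_i$.

\section{Results and Applications}
\label{sec:results}

\subsection{Cross Sections at NNLO}

Equations~(\ref{eq:master}), (\ref{eq:M}), (\ref{eq:Fres}), (\ref{eq:rho}) and (\ref{eq:taures}) give the NNLO spectrum, which is our main result. Writing the constants as decimals, we have
\begin{align}
M_2^{\rm V}&=1-4.873\,a+a^2\big(\tfrac49L^2+2.085L+12.119\big)\;,\nonumber\\
M_2^{\rm A}&=1-a\big(\tfrac43L+2.651\big)+a^2\big(\tfrac89L^2+12.339L-13.171\big)\;,\nonumber\\
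M_L^{\rm V}&=\tfrac23a+a^2\big(\tfrac43L-6.710\big)\;,\nonumber\\
M_L^{\rm A}&=\tfrac23a+a^2\big(\tfrac49L-4.492\big)\;,\nonumber\\
M_3&=1-a\big(\tfrac23L+4.595\big)+a^2\big(8.026L+9.112\big)\;.
\label{eq:final}
\end{align}

For the total cross section we put $L=L_\nu+\ln z$, with $L_\nu=\ln(2E_\nu/m_e)$, and integrate over $z$ using
\begin{gather}
\int_0^1\dd z\,Y_+\{1,\ln z,\ln^2z\}=\big\{\tfrac43,-\tfrac{29}{18},\tfrac{193}{54}\big\}\;,\nonumber\\
\int_0^1\dd z\,Y_-\{1,\ln z\}=\big\{\tfrac23,-\tfrac{7}{18}\big\}\;,\qquad\int_0^1\dd z\,z^2\{1,\ln z\}=\big\{\tfrac13,-\tfrac19\big\}\;.
\end{gather}
The result is
\begin{equation}
\sigma=\frac{2G_{\rm F}^2m_eE_\nu}{3\pi}\big(c_{\rm V}^2S_{\rm V}+c_{\rm A}^2S_{\rm A}\pm c_{\rm V}c_{\rm A}S_{\rm VA}\big)\;,
\end{equation}
where
\begin{align}
S_{\rm V}&=1-a\big(2\zeta_2+\tfrac74\big)+a^2\big(\tfrac49L_\nu^2+0.677L_\nu+12.580\big)\;,\nonumber\\
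S_{\rm A}&=1-a\big(\tfrac43L_\nu+2\zeta_2-\tfrac{25}{12}\big)+a^2\big(\tfrac89L_\nu^2+10.080L_\nu-24.538\big)\;,\nonumber\\
S_{\rm VA}&=1-a\big(\tfrac23L_\nu+2\zeta_2+\tfrac{11}{12}\big)+a^2\big(8.026L_\nu+4.430\big)\;.
\label{eq:total}
\end{align}
We add three remarks.
\begin{itemize}
\item The ${\cal O}(a)$ terms test the reduction to Mellin moments. Set $\rho=1$ to isolate the photonic corrections. The terms of the neutrino cross section proportional to $(c_{\rm V}+c_{\rm A})^2$ and $(c_{\rm V}-c_{\rm A})^2$ are then multiplied by
\begin{equation}
1+\frac\alpha\pi\Big(-\frac23L_\nu-\frac{\pi^2}{6}+\frac{19}{24}\Big)\quad\mbox{and}\quad1+\frac\alpha\pi\Big(-\frac23L_\nu-\frac{\pi^2}{6}+\frac{43}{24}\Big)\;,
\end{equation}
respectively. These agree with the direct calculations~\cite{SSM,TH}, including the constants.

\item The absence of $a^2L^2$ in $M_3$ has a simple origin. At leading-logarithmic accuracy, the momentum fraction of $f_e-f_{\bar e}$ evolves as $\rho^{3P(2)/2}=\rho^{-2}$. Hence $M_3=\rho^{-1}=1-2aL/3$ at this accuracy, to all orders.

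\item In applications, the $a^2$ terms should be added to an NLO result with the full dependence on $m_e$ and $m_\mu$, such as that of Ref.~\cite{TH}, expanded in terms of the couplings of Sec.~\ref{sec:strategy}. The omitted corrections are then of order $a^3$, $a^2m_e/T$ and $a^2m_eT/m_\mu^2$, each multiplied by logarithms.
\end{itemize}

\subsection{Accelerator Neutrinos}

Table~\ref{tab:shift} shows the $a^2$ term of Eq.~(\ref{eq:total}) relative to the LO cross section. It is positive in all four channels and grows with energy. For muon neutrinos the axial coupling dominates, and the triangle supplies about $30\%$ of the correction at $1~{\rm GeV}$.

\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\hline\hline
$E_\nu$ & $\nu_\mu$ & $\overline\nu_\mu$ & $\nu_e$ & $\overline\nu_e$\\ \hline
$0.1~{\rm GeV}$ & 0.89 & 0.92 & 0.59 & 0.42\\
$1~{\rm GeV}$ & 1.56 & 1.66 & 0.89 & 0.79\\
$2~{\rm GeV}$ & 1.78 & 1.91 & 0.99 & 0.93\\
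\hline\hline
\end{tabular}
\caption{The ratio $(\sigma_{\rm NNLO}-\sigma_{\rm NLO})/\sigma_{\rm LO}$ in units of $10^{-4}$, for $(c_{\rm V},c_{\rm A})=(-0.04,-0.5)$ for the muon flavor and $(0.96,0.5)$ for the electron flavor.}
\label{tab:shift}
\end{table}

These numbers are far below the percent-level precision planned for flux measurements~\cite{Marshall}. For the inclusive rate, the error from truncating the QED series at NLO is now calculated and is negligible for that purpose.

The entries refer to fixed $c_{\rm V}$ and $c_{\rm A}$. A prediction at the level of $10^{-4}$ in terms of SM parameters also requires these constants at two loops, including the triangles of heavier fermions in $c_{\rm A}$. Such terms can be as large as those in Table~\ref{tab:shift}, but they leave the five functions in Eq.~(\ref{eq:final}) unchanged.

\section{Summary}
\label{sec:summary}

We have extended the QED corrections to neutrino-electron scattering from one loop to two loops. The visible-energy spectrum is given by Eqs.~(\ref{eq:master}) and (\ref{eq:final}), and the total cross section by Eq.~(\ref{eq:total}). They contain every ${\cal O}(\alpha^2)$ term at leading power for $m_e\ll T\ll m_\mu^2/(2m_e)$. The calculation required the two-loop momentum fractions in Eq.~(\ref{eq:dpm}) and the axial-triangle coefficient functions in Eq.~(\ref{eq:h}). With $a^2$ replaced by $C_FT_F(\alpha_{\rm s}/2\pi)^2$, the latter also apply to each massless quark loop in neutral-current DIS.

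Three problems are not solved here. The first is the two-loop electroweak matching of $c_{\rm V}$ and $c_{\rm A}$. The second is the region $T\sim m_e$, which matters for reactor antineutrinos and requires the full mass dependence. The third concerns less inclusive observables, such as the energy of the electron alone or rates with angular cuts. Our results give the inclusive high-energy limit that a fully differential, massive NNLO calculation must reproduce.

\end{document}
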